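\documentclass[aps,pre,showkeys,amsmath,amsfonts,amssymb,preprint]{revtex4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proofstart}{\noindent{\it Proof.} }
\newcommand{\proofend}{\hfill$\square$\medskip}
\newcommand{\KK}{{\cal K}}

\begin{document}

\title{Exact configuration space topology of lattice spin models\\ and its independence of phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute topological invariants of the sets $M_v$ of configurations with potential energy per site at most $v$ for the $O(n)$ model on an arbitrary graph. Above an explicit threshold for the external field, which is sharp on hypercubic lattices, we obtain the homotopy type and all the Betti numbers of every $M_v$. For odd $n$, which includes the Heisenberg model, we obtain the Euler characteristic in any field. Both are counts of Ising configurations. We then settle, for compact spins and finite-range interactions, the question of which topology changes entail a phase transition. In dimension $d\ge2$, every smooth finite-range potential can be turned by a local change of coordinates into one with a first-order transition, or a continuous transition, or no transition, at any prescribed temperature and any prescribed interior energy. The change of coordinates preserves all the $M_v$ up to diffeomorphism. Hence in this class no nontrivial topological condition is either sufficient or necessary for a phase transition. Two explicit examples are given, one of them an exactly solvable model that has an Onsager transition although all its $M_v$ are balls.
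\end{abstract}

\keywords{Phase transitions; topology; configuration space; Betti numbers; lattice spin models}

\maketitle

\section{Introduction}

How much of the thermodynamics of a classical system is fixed by the topology of its energy landscape? For a system of $N$ sites with potential energy $V$, put
\begin{equation}
M_v=\{q: V(q)\le Nv\},\qquad
\psi(\beta)=\lim_{N\to\infty}\frac1N\log\int e^{-\beta V(q)}\,dq .
\end{equation}
The function $\psi$ is convex, and $-\psi'(\beta)$ is the mean potential energy per site. We say that there is a phase transition at energy $v$ if $\psi$ is not analytic at some $\beta>0$ with $-\psi'(\beta^+)\le v\le-\psi'(\beta^-)$. The topological hypothesis \cite{CCCP} attributes such singularities to changes in the topology of the $M_v$.

Casetti, Pettini and Cohen \cite{CPC} supported the hypothesis by computing the Euler characteristic $\chi(M_v)$ of the mean-field and one-dimensional $XY$ models. For the Betti numbers they obtained upper bounds. They conjectured that a transition occurs when handles of order $N$ different indices are attached on one critical level, and left open the general problem of finding a sufficient condition.

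Later exact results concern mean-field models, chains and the spherical model \cite{Angelani,RRS,Santos,K08}. Farber and Fromm \cite{FF}, building on Ref.~\cite{FS}, found all the Betti numbers of the antiferromagnetic mean-field $XY$ model and proposed studying them in other models. Casetti, Nardini and Nerattini \cite{CNN} observed that Ising configurations are critical points of the $O(n)$ model on any graph, and based on this an approximation for its density of states. We know of no exact computation of $\chi(M_v)$ or of the Betti numbers for $XY$ or Heisenberg spins on a lattice of dimension $d\ge2$.

The status of the hypothesis itself is as follows. A necessity theorem \cite{FP} was contradicted by the lattice $\varphi^4$ model \cite{KM}, and was then restated with an additional metric assumption \cite{Gori}. As for sufficiency, Kastner \cite{K04} argued from one-dimensional models that no purely topological criterion exists for {\em nonconfining} potentials. In the spherical model, certain abrupt topology changes are unrelated to the transition \cite{RRS}. These examples do not exclude some finer criterion for confining short-range systems, and the review \cite{K08} singles out the search for one as the main open question of the field.

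The present paper advances both problems. In Sec.~\ref{sec_on} we compute the topology of the $M_v$ for the $O(n)$ model on any graph. In Sec.~\ref{sec_xy} we apply this to the nearest-neighbor $XY$ model, where the conjecture of Ref.~\cite{CPC} fails at every energy. Section~\ref{sec_toy} describes a solvable model that illustrates the mechanism used in Sec.~\ref{sec_gen}. There we prove that, for compact spins with finite-range interactions, no topological criterion can exist. Section~\ref{sec_end} contains remarks and open questions. Three technical results are proved in Appendix~\ref{app}.

\section{The $O(n)$ model on an arbitrary graph}
\label{sec_on}

Let $s_1,\dots,s_N$ be unit vectors in $\mathbb R^n$, $n\ge2$, let $e$ be a fixed unit vector, and let
\begin{equation}
V(s)=-\sum_{i<j}J_{ij}\,s_i\cdot s_j-\sum_i h_i\,s_i\cdot e .
\label{V}
\end{equation}
The fields $h_i$ and the couplings $J_{ij}=J_{ji}$ are arbitrary real numbers, with $J_{ii}=0$. We write $s_i=x_ie+y_i$ with $y_i\perp e$.

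For $S\subset\{1,\dots,N\}$, let $\sigma^S$ be the configuration with $s_i=-e$ on $S$ and $s_i=e$ elsewhere. Its energy $E(S)=V(\sigma^S)$ is that of the Ising model with the same couplings and fields. Define
\begin{equation}
\KK_v=\{S:E(S)\le Nv\},\qquad
T_S=\{s: s_i=e \text{ for all } i\notin S\},\qquad
X_v=\bigcup_{S\in\KK_v}T_S .
\end{equation}
Each $T_S$ is a product of $|S|$ spheres, and $X_v$ is a polyhedral product in the sense of Ref.~\cite{BP}.

\subsection{Betti numbers}

\begin{theorem}
\label{th_betti}
Suppose that $h_i\ge2\sum_j|J_{ij}|$ for all $i$. Then for every $v$ we have $X_v\subset M_v$, and the inclusion is a homotopy equivalence. The integral homology of $M_v$ is free with basis $[T_S]$, $S\in\KK_v$. Thus
\begin{equation}
b_{(n-1)k}(M_v)=\#\{S:\ |S|=k,\ E(S)\le Nv\},
\label{betti}
\end{equation}
and all other Betti numbers vanish. If the inequalities on the $h_i$ are strict, $V$ is a Morse function whose critical points are exactly the $\sigma^S$, and $\sigma^S$ has index $(n-1)|S|$.
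\end{theorem}

Products of spheres indexed by collinear configurations also generate the homology in Refs.~\cite{FS,FF}, where the argument relies on the mean-field form of the potential. Here we use a flow that does not depend on the couplings.

\medskip
\proofstart Let $D_t$ be the flow of $\dot s_i=e-x_is_i$. It fixes $\pm e$ and carries every other point of the sphere from $-e$ to $e$. Along it,
\begin{equation}
\dot x_i=|y_i|^2,\qquad \frac{d}{dt}(s_i\cdot s_j)=(x_i+x_j)(1-s_i\cdot s_j).
\end{equation}
Write $x_i=\cos a$ and $x_j=\cos b$ with $a,b\in[0,\pi]$. Then $0\le1-s_i\cdot s_j\le2\sin^2\frac{a+b}2$. Since $|\cos\frac{a+b}2|\le\cos\frac{a-b}2$, we also have $|x_i+x_j|\le2\cos^2\frac{a-b}2$. Therefore
\begin{equation}
\Big|\frac{d}{dt}(s_i\cdot s_j)\Big|\le(\sin a+\sin b)^2\le2|y_i|^2+2|y_j|^2 ,
\end{equation}
and
\begin{equation}
\dot V\le-\sum_i\Big(h_i-2\sum_j|J_{ij}|\Big)|y_i|^2\le0 .
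\label{lyap}
\end{equation}

A dense set of points of $T_S$ tends to $\sigma^S$ as $t\to-\infty$. Hence $V\le E(S)$ on $T_S$. This shows that $X_v\subset M_v$ and that $\KK_v$ is closed under taking subsets.

As $t\to+\infty$, a configuration $s$ tends to $\sigma^{S'}$ with $S'=\{i:s_i=-e\}$, so $V(s)\ge E(S')$. It follows that for $S\notin\KK_v$ the compact set $\{s:s_i=-e\text{ for all }i\in S\}$ is disjoint from $M_v$. By compactness there is $\delta>0$ such that
\begin{equation}
\{i:|s_i+e|<\delta\}\in\KK_v\qquad\text{for all }s\in M_v .
\end{equation}
The spins with $|s_i+e|\ge\delta$ converge to $e$ uniformly. So $D_t(M_v)$ lies in any given neighborhood of $X_v$ once $t$ is large.

The pair $(M_v,X_v)$ is compact and semialgebraic, hence triangulable. Thus $X_v$ is a strong deformation retract of a neighborhood $U$ in $M_v$. Let $R:U\to X_v$ be the retraction, and take $t$ with $D_t(M_v)\subset U$. Both $M_v$ and $X_v$ are invariant under the forward flow, so $R\circ D_t$ is a homotopy inverse of the inclusion.

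Now divide each sphere into two cells, the point $e$ and its complement. In the product cell structure all boundary maps vanish, and $X_v$ is the subcomplex with one cell of dimension $(n-1)|S|$ for each $S\in\KK_v$. This gives the homology.

Finally, suppose that the inequalities are strict. By Eq.~(\ref{lyap}), all $y_i$ vanish at a critical point. Near $\sigma^S$ the $y_i$ are coordinates and $V$ is even in $y$, so $\sigma^S$ is critical. The linearized flow is $\dot y_i=y_i$ for $i\in S$ and $\dot y_i=-y_i$ for $i\notin S$. The second-order part of Eq.~(\ref{lyap}) then shows that the Hessian is negative definite on vectors supported in $S$, and positive definite on vectors supported outside $S$. These subspaces are complementary, which gives nondegeneracy and the index.
\proofend

From now on, ``the lattice'' is $\Lambda=(\mathbb Z/\ell\mathbb Z)^d$, with $N=\ell^d$. For a nearest-neighbor coupling $J>0$ and a uniform field $h$, the hypothesis of the theorem reads $h\ge4dJ$.

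This threshold is sharp. Let $\ell$ be even and $0<h<4dJ$. Sharing the field term among the bonds shows that $E(S)\le N\max(dJ,h-dJ)$ for every $S$. On the other hand, take $x_i=-h/(4dJ)$ for all $i$, with opposite $y_i$ on the two sublattices. This configuration has $V/N=dJ+h^2/(8dJ)$, which is strictly larger. For $v$ between the two values, Eq.~(\ref{betti}) would give $b_{(n-1)N}=1$. But $M_v$ is then a proper subset of a closed connected manifold, so $b_{(n-1)N}=0$.

\subsection{Euler characteristic}

In a weak field there are further critical points, which in general cannot be listed. For odd $n$ their contributions to $\chi$ cancel exactly.

\begin{theorem}
\label{th_euler}
Let $J_{ij}$, $h_i$ and $v$ be arbitrary. If $n$ is odd, then
\begin{equation}
\chi(M_v)=|\KK_v| .
\end{equation}
For every $n\ge2$ we have $\sum_kb_k(M_v;\mathbb F_2)\ge|\KK_v|$.
\end{theorem}

\proofstart We use the theorems of Smith and Floyd \cite{Bredon}. If a cyclic group of prime order $p$ acts simplicially on a finite complex $M$ with fixed set $F$, then $\chi(M)\equiv\chi(F)\pmod p$ and $\sum_kb_k(M;\mathbb F_p)\ge\sum_kb_k(F;\mathbb F_p)$. They apply to finite orthogonal actions on compact semialgebraic sets, which admit equivariant triangulations.

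For odd $n$, identify $e^\perp$ with $\mathbb C^{(n-1)/2}$ and multiply every $y_i$ by $\exp(2\pi\sqrt{-1}/p)$. This preserves $V$, and the fixed set in $M_v$ is $\{\sigma^S:S\in\KK_v\}$. Hence $\chi(M_v)\equiv|\KK_v|$ modulo every prime $p$, and the two integers are equal. For the inequality use $y\mapsto-y$, which has the same fixed set.
\proofend

The thermodynamic limit follows from the equivalence of ensembles for the Ising model. Let $p_d(K,H)$ be the limit of $N^{-1}\log\sum_\sigma\exp(K\sum_{\langle ij\rangle}\sigma_i\sigma_j+H\sum_i\sigma_i)$. For $v$ above the Ising ground state energy,
\begin{equation}
\lim_{N\to\infty}\frac1N\log|\KK_v|=\inf_{\beta\ge0}\,[\beta v+p_d(\beta J,\beta h)] .
\label{growth}
\end{equation}
This Ising entropy is the growth rate of the total Betti number for all $n$ when $h\ge4dJ$. It is also the growth rate of $\chi(M_v)$ for odd $n$ and all $h$. For example, for the zero-field Heisenberg model on the square lattice, $\lim N^{-1}\log\chi(M_v)$ is given by Onsager's solution \cite{Onsager} and is singular at $v=-\sqrt2J$.

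Thus the relation between $O(n)$ and Ising models of Ref.~\cite{CNN}, which is approximate for the density of states, is exact for the Euler characteristic when $n$ is odd. A similar relation was noted for the $XY$ chain in Ref.~\cite{Santos}.

\section{The nearest-neighbor $XY$ model}
\label{sec_xy}

We now take $n=2$, $J>0$ and $h\ge0$ on the lattice:
\begin{equation}
V(\varphi)=-J\sum_{\langle ij\rangle}\cos(\varphi_i-\varphi_j)-h\sum_i\cos\varphi_i .
\label{xy}
\end{equation}
Its free energy has the form $\psi(\beta)=P(\beta J,\beta h)$, where $P(K,H)$ is convex and even in $H$. We use normalized measure on each circle. In Appendix~\ref{app_xy} we derive from the Lee--Yang theorem that $P$ is real analytic for $K>0$, $H\ne0$. So for $h>0$ the model has no phase transition.

\begin{corollary}
\label{cor_handles}
Let $d\ge1$, and let $h/J$ be an integer larger than $4d$. For every $v\in(-dJ-h,-dJ+h)$ there are $c>0$ and critical levels $v_N\to v$ on each of which handles of at least $cN$ different indices are attached. All the corresponding Betti numbers increase there. Nevertheless $\psi$ is analytic for all $\beta>0$.
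\end{corollary}

\proofstart Set $J=1$. Then $E(S)=E(\emptyset)+2|\partial S|+2h|S|$, where $\partial S$ is the set of bonds leaving $S$. An isolated site of $S$ costs $\alpha=4d+2h$, and an isolated pair of neighbors costs $2\alpha-4$. Replacing $\alpha$ such pairs by $2\alpha-4$ isolated sites leaves $E$ unchanged and lowers $|S|$ by $4$.

Take $\varepsilon>0$ small, and define $\vartheta\in(0,1)$ by $v=-d-h+2h\vartheta+(2\alpha-4)\varepsilon$. Let $S$ consist of a slab of thickness $\lfloor\vartheta\ell\rfloor$ and of $\lfloor\varepsilon N\rfloor$ pairs, placed away from the slab on a grid of spacing $3$. Then $E(S)/N\to v$. For small $\varepsilon$ the grid has room for $2\varepsilon N$ objects, so the replacement can be made $\lfloor\varepsilon N/\alpha\rfloor$ times. Theorem~\ref{th_betti} now applies.
\proofend

This contradicts the conjecture of Ref.~\cite{CPC} at every energy, already for the $XY$ chain. The same topology can also come with a transition. For $\lambda\in\mathbb R$, let $g_\lambda$ be the analytic diffeomorphism of the circle whose inverse is
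\begin{equation}
\varphi\mapsto\frac1{I_0(\lambda)}\int_0^\varphi e^{-\lambda\cos\theta}\,d\theta ,
\end{equation}
where $I_0$ is the modified Bessel function. Put $V_\lambda(\varphi)=V(g_\lambda(\varphi_1),\dots,g_\lambda(\varphi_N))$. This is an analytic, translation-invariant, nearest-neighbor potential. A single diffeomorphism carries all its sets $M_v$ to those of $V=V_0$.

\begin{theorem}
\label{th_tilt}
The free energy $\psi_\lambda$ of $V_\lambda$ is analytic at every $\beta>0$ with $\beta h\ne\lambda$. For $d\ge3$ there is $K_0=K_0(d)$ such that, if $h>0$ and $\lambda>K_0h/J$, then $V_\lambda$ has a first-order transition at $\beta=\lambda/h$.
\end{theorem}

\proofstart A change of variables gives $\psi_\lambda(\beta)=P(\beta J,\beta h-\lambda)-\log I_0(\lambda)$, which proves the first claim. For $d\ge3$ and $K>K_0(d)$ the $XY$ model has a spontaneous magnetization \cite{FSS}: $P(K,H)-P(K,0)\ge m|H|$ with $m>0$. Put $\beta_0=\lambda/h$ and $K=\beta_0J$. By evenness and convexity,
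\begin{align}
\psi_\lambda(\beta_0+t)+\psi_\lambda(\beta_0-t)-2\psi_\lambda(\beta_0)
&=P(K+Jt,ht)+P(K-Jt,ht)-2P(K,0)\nonumber\\
&\ge2P(K,ht)-2P(K,0)\ \ge\ 2mh|t| .
\end{align}
Hence $\psi_\lambda'$ jumps at $\beta_0$.
\proofend

For $h\ge4dJ$, all members of this family have the Betti numbers (\ref{betti}). Those with $\lambda\le0$ have no transition. For $d\ge3$, those with large $\lambda$ have exactly one, at a temperature that moves with $\lambda$.

\section{A two-dimensional model without topology changes}
\label{sec_toy}

The following example shows the idea of the general construction in a case that can be solved in closed form. On the square lattice, attach a real variable $r_i$ to each site and a real variable $\omega_b$ to each bond. Put $c=\sqrt{9/10}$ and
\begin{equation}
V=\sum_b\omega_b^2+\sum_i\frac{r_i^2}{F_i^2},\qquad
F_i=\frac12\sum_{\sigma=\pm1}\ \prod_{b\ni i}(1+\sigma c\sin\omega_b).
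\label{toy}
\end{equation}
Since $(1-c)^4\le F_i\le(1+c)^4$, the potential is analytic, of finite range, and bounded above and below by positive multiples of $|\omega|^2+|r|^2$. In the coordinates $(\omega_b,r_i/F_i)$ it is a sum of squares. So it has exactly one critical point, and for all $v>0$ the set $M_v$ is diffeomorphic to a ball.

Integrating over $r_i$ produces the factor $F_i\sqrt{\pi/\beta}$. Expand each $F_i$ as a sum over $\sigma_i$. The bond integrals then factorize, as in the decoration transformation \cite{Fisher}. With the Gaussian weight $e^{-\beta\omega^2}$ one has $\langle\sin\omega\rangle=0$ and $\langle\sin^2\omega\rangle=(1-e^{-1/\beta})/2$. Therefore
\begin{equation}
\int e^{-\beta V}d\omega\,dr=\Big(\frac\pi\beta\Big)^{3N/2}2^{-N}\sum_\sigma\prod_{\langle ij\rangle}\big[1+\tau(\beta)\sigma_i\sigma_j\big],\qquad
\tau(\beta)=\frac9{20}\big(1-e^{-1/\beta}\big).
\end{equation}
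This is the Ising partition function with $\tanh K=\tau(\beta)$. The function $\tau$ decreases from $9/20$ to $0$ with nonzero derivative, and so it crosses the critical value $\sqrt2-1$ once. By Onsager's solution \cite{Onsager}, the model has a transition with logarithmically divergent specific heat.

The interaction here comes entirely from the Jacobian of a local change of coordinates. In the next section we show that such a Jacobian can also cancel any interaction already present.

\section{Arbitrary finite-range potentials}
\label{sec_gen}

Let the spins take values in a closed connected Riemannian manifold $Q$ of positive dimension, with normalized volume measure. Let
\begin{equation}
V(q)=\sum_{x\in\Lambda}\Phi\big((q_{x+y})_{y\in\{0,\dots,r\}^d}\big),
\label{gen}
\end{equation}
where $r\ge1$ and $\Phi$ is any smooth function. Denote by $v_-$ and $v_+$ the limits of $\min V/N$ and $\max V/N$, and assume $v_-<v_+$. Periodic potentials take the form (\ref{gen}) once the spins of each period cell are regarded as a single spin.

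A {\em local change of coordinates} is a diffeomorphism $G$ of $Q^\Lambda$ such that $G$ and $G^{-1}$ are given by smooth finite-range rules, periodic with some period $L$ and independent of $\ell$. Then $V\circ G$ is again a smooth periodic finite-range potential, and
\begin{equation}
M_v(V\circ G)=G^{-1}\big(M_v(V)\big)\qquad\text{for all }v .
\end{equation}
We take $\ell$ to be a multiple of $L$. The maps constructed below act block by block, and extend to other $\ell$ by leaving a layer of bounded thickness untouched. This does not affect $\psi$.

\begin{theorem}
\label{th_main}
Let $d\ge2$, let $V$ be as in Eq.~(\ref{gen}), and let $\beta_0>0$. Let $v$ and $v_1<v_2$ belong to $(v_-,v_+)$. For each of the following properties there is a local change of coordinates $G$ such that the function $\psi$ of $V\circ G$ has that property.
\begin{itemize}
\item[(a)] No transition: $\psi$ is analytic on $[0,B]$, for any $B>\beta_0$ given in advance, with $-\psi'(\beta_0)=v$ and $\psi''(\beta_0)>0$.
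\item[(b)] First-order transition: $-\psi'(\beta_0^+)=v_1$ and $-\psi'(\beta_0^-)=v_2$.
\item[(c)] Continuous transition: there are $C_1,C_2>0$ such that, for small $t$,
\[
C_1|t|^{16/15}\le\psi(\beta_0+t)-\psi(\beta_0)+vt\le C_2|t|^{16/15}.
\]
\end{itemize}
\end{theorem}

The proof uses Moser's theorem with parameters (Lemma~\ref{lem_moser}) and a cluster expansion (Lemma~\ref{lem_cluster}). We divide $\Lambda$ into blocks $Lb+\{0,\dots,L-1\}^d$ with $L\ge2r+5$. Let $W_b$ be the sum of the terms of Eq.~(\ref{gen}) with $x$ in block $b$. Then $V=\sum_bW_b$, and $W_b$ depends only on the blocks $b+\{0,1\}^d$.

\subsection{Removing a transition}

We prove (a). For a block configuration $y\in Q^{L^d}$, let $\epsilon(y)$ be the energy per site of its periodic repetition. Choose $\delta>0$ with $[v-2\delta,v+2\delta]\subset(v_-,v_+)$. Fix $L$ so large that $\epsilon$ takes values both below $v-\delta$ and above $v+\delta$.

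Let $\pi_y$ be the heat kernel on $Q^{L^d}$ centered at $y$, at a small time $\kappa$. By Lemma~\ref{lem_moser}, some diffeomorphism pushes the volume measure of a block forward to $\pi_y$. Let $G$ apply it in every block. Then
\begin{equation}
\int e^{-\beta V\circ G}dq=e^{-\beta N\epsilon(y)}\,\mathbb E\prod_b(1+f_b),\qquad
f_b=e^{-\beta[W_b-L^d\epsilon(y)]}-1,
\end{equation}
where the blocks are independent with law $\pi_y$. On the complex disc $|\beta|<B+1$ the $f_b$ are uniformly bounded, and $\mathbb E|f_b|\to0$ as $\kappa\to0$, uniformly in $\beta$ and $y$.

Fix $\kappa$ small enough for Lemma~\ref{lem_cluster}. By Vitali's theorem, the limit $\psi_y$ is holomorphic on this disc and satisfies $|\psi_y(\beta)+\beta\epsilon(y)|\le\delta$. Cauchy's estimate gives $|\psi_y'(\beta_0)+\epsilon(y)|\le\delta$. So $-\psi_y'(\beta_0)$ takes values on both sides of $v$.

For real $\beta$ we have $|\psi_y-\psi_{y'}|\le\sup|\log(\pi_y/\pi_{y'})|$, so $\psi_y(\beta)$ is continuous in $y$. The $\psi_y$ are convex and differentiable, so $\psi_y'(\beta_0)$ is continuous in $y$ too. Since $Q^{L^d}$ is connected, $-\psi_y'(\beta_0)=v$ for some $y$.

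It remains to show that the variance of $U=V\circ G$ at $\beta_0$ is at least of order $N$. As $v_-<v_+$, the function $U$ depends nontrivially on some spin $q_x$. Take a set $A$ of order $N$ translates of $x$ by periods, so sparse that no interaction term involves two of them. Given the spins outside $A$, those in $A$ are independent. Hence
\begin{equation}
{\rm Var}\,U\ge\sum_{x'\in A}\big\langle{\rm Var}(U\mid\text{all spins except }q_{x'})\big\rangle .
\end{equation}
Each conditional variance is the same continuous function of finitely many neighboring spins, and is not identically zero. The joint Gibbs density of these spins is bounded below uniformly in $N$. So each term is bounded below by a positive constant, and $\psi_y''(\beta_0)>0$.

\subsection{Creating a transition}

Parts (b) and (c) follow from a more precise statement. Let $p=p_2$ be the pressure of the two-dimensional Ising model.

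\begin{theorem}
\label{th_ising}
Let $d\ge2$, $\beta_0>0$, $K>0$ and $a>0$, with $[v-a,v+a]\subset(v_-,v_+)$. There are a local change of coordinates $G$, of some period $L$, and a constant $C$ such that the function $\psi$ of $V\circ G$ satisfies, for all real $t$,
\begin{equation}
0\le\psi(\beta_0+t)-\psi(\beta_0)+vt-L^{-d}\big[p(K,aL^dt)-p(K,0)\big]\le Ct^2 .
\label{sing}
\end{equation}
\end{theorem}

The idea is to use the interior of each block as a reservoir. Its range of energies grows like $L^d$, while its coupling to the rest of the system grows like $L^{d-1}$. This leaves enough freedom to prescribe exactly both its partition function and its mean energy at $\beta_0$. The use of auxiliary spins to make one model imitate another is familiar from Refs.~\cite{Fisher,DC}. The difference here is that no spins are added and the family $M_v$ is preserved.

\medskip
\proofstart {\it Step 1: cores and frame.} Call $Lb+\{r,\dots,L-1\}^d$ the core of block $b$, and let $z_b$ be its configuration. The remaining sites form the frame, with configuration $\eta$. The term $W_b$ involves no core but its own, so $W_b=W_b(z_b,\eta)$. Only $O(L^{d-1})$ of its summands involve $\eta$.

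For fixed $\eta$, the minimum and maximum of $L^{-d}W_b$ over $z_b$ therefore tend to $v_-$ and $v_+$ as $L\to\infty$. The space of core configurations is connected. So, given $w'\in(v_-,v_+)$ and $L$ large, there is a core configuration $z$ with
\begin{equation}
W_b(z,\eta)=L^dw'+O(L^{d-1})\qquad\text{uniformly in }\eta .
\label{range}
\end{equation}

{\it Step 2: the weight to be produced on the frame.} Put $\tau=\tanh K$. Choose $c>1$ with $\tau c^2<1$, and numbers $w_1,w_2,w,w_3$ with
\begin{equation}
v_-<w_1<v-ac,\qquad v+ac<w_2<w<w_3<v_+ .
\end{equation}
Let $u$ be a smooth function from $Q$ onto $[-c,c]$. Since $c>1$, there are smooth positive probability densities $\rho_+,\rho_-$ on $Q$ with $\int u\rho_\pm=\pm1$. They can be obtained by mixing densities concentrated near a maximum and near a minimum of $u$.

Let $e_1,e_2$ be the first two lattice directions. For $j=0,\dots,4$, let $\omega_b^j$ be the spin at $Lb+je_1$. These sites belong to the frame because $d\ge2$. Define
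\begin{equation}
F_b(\eta)=\Big[\frac12\sum_{\sigma=\pm}\prod_{j=0}^4\rho_\sigma(\omega_b^j)\Big]
\prod_{j=1}^2\Big[1+\tau\,u(\omega_b^j)\,u(\omega_{b+e_j}^{j+2})\Big].
\label{F}
\end{equation}
This function is smooth, and it lies between two positive constants independent of $L$.

{\it Step 3: the law of a core.} We claim that for large $L$ there is a positive probability density $\mu_b(z|\eta)$, smooth in $(z,\eta)$ and depending only on the frame spins near block $b$, such that
\begin{align}
\int W_b\,\mu_b\,dz&=L^d\big[v+au(\omega_b^0)\big],\label{c1}\\
F_b(\eta)\int e^{\beta_0(W_b-L^dw)}\mu_b\,dz&=1 .\label{c2}
\end{align}
For $k=1,2,3$, take a configuration satisfying Eq.~(\ref{range}) with $w'=w_k$. Let $\nu_k(z)$ be a smooth positive probability density concentrated near it. If the concentration is strong enough, then uniformly in $\eta$,
\begin{align}
\xi_k(\eta)&:=L^{-d}\int W_b\,\nu_k\,dz=w_k+O(L^{-1}),\\
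\zeta_k(\eta)&:=F_b\int e^{\beta_0(W_b-L^dw)}\nu_k\,dz=\exp\big[\beta_0L^d(w_k-w)+O(L^{d-1})\big].
\end{align}
In particular $\zeta_1,\zeta_2\to0$ and $\zeta_3\to\infty$ as $L\to\infty$.

Put $\mu_b=\sum_k\lambda_k(\eta)\nu_k$. The normalization of $\mu_b$ and Eqs.~(\ref{c1}), (\ref{c2}) become
\begin{equation}
\begin{pmatrix}1&1&1/\zeta_3\\ \xi_1&\xi_2&\xi_3/\zeta_3\\ \zeta_1&\zeta_2&1\end{pmatrix}
\begin{pmatrix}\lambda_1\\ \lambda_2\\ \lambda_3\zeta_3\end{pmatrix}
=\begin{pmatrix}1\\ v+au\\ 1\end{pmatrix},
\qquad u=u(\omega_b^0).
\end{equation}
As $L\to\infty$, the matrix converges uniformly in $\eta$ to the invertible matrix with rows $(1,1,0)$, $(w_1,w_2,0)$, $(0,0,1)$. The solution of the limiting system is
\begin{equation}
\Big(\frac{w_2-v-au}{w_2-w_1},\ \frac{v+au-w_1}{w_2-w_1},\ 1\Big),
\end{equation}
and its entries are bounded below by a positive constant. So for large $L$ the system has a unique solution, which is positive and smooth in $\eta$. This proves the claim. We now fix $L$.

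{\it Step 4: the change of coordinates.} By Eq.~(\ref{c2}),
\begin{equation}
\pi_b(z|\eta)=F_b(\eta)\,e^{\beta_0(W_b-L^dw)}\mu_b(z|\eta)
\end{equation}
is a smooth positive probability density in $z$. Lemma~\ref{lem_moser} gives diffeomorphisms $g_{b,\eta}$ that push $dz$ forward to $\pi_b\,dz$. They depend smoothly on the frame spins near block $b$, by the same rule for every $b$. Let $G$ fix $\eta$ and map each $z_b$ to $g_{b,\eta}(z_b)$. Its inverse has the same form, so $G$ is a local change of coordinates. The partition function of $V\circ G$ is
\begin{equation}
Z(\beta_0+t)=e^{-\beta_0Nw}\int d\eta\prod_bF_b(\eta)\int e^{-tW_b}\mu_b(z|\eta)\,dz .
\label{Z}
\end{equation}

{\it Step 5: the partition function.} For a random variable with $|X|\le A$, the inequalities of Jensen and Hoeffding give
\begin{equation}
e^{-t\mathbb EX}\le\mathbb Ee^{-tX}\le e^{-t\mathbb EX}e^{A^2t^2/2}.
\label{hoef}
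\end{equation}
Apply this to each core integral in Eq.~(\ref{Z}), using Eq.~(\ref{c1}). Next expand the first factor of each $F_b$ as a sum over $\sigma_b=\pm1$. All terms are positive, and each factorizes over the variables $\omega_b^0$ and the bonds $(b,b+e_j)$. The two variables of a bond integrate exactly to $1+\tau\sigma_b\sigma_{b+e_j}$. To the integral over $\omega_b^0$ we apply Eq.~(\ref{hoef}) again, with $\int u\rho_{\sigma_b}=\sigma_b$. The result is
\begin{equation}
Z(\beta_0+t)=e^{\theta-\beta_0Nw-tNv}\,2^{-N/L^d}\sum_\sigma\prod_be^{-aL^dt\sigma_b}\prod_{j=1}^2\big(1+\tau\sigma_b\sigma_{b+e_j}\big),
\end{equation}
with $0\le\theta\le CNt^2$. Up to a factor independent of $t$, the sum is the partition function of $(\ell/L)^{d-2}$ independent two-dimensional Ising models with coupling $K$ and field $-aL^dt$. Dividing by $Z(\beta_0)$ and letting $N\to\infty$ gives Eq.~(\ref{sing}).
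\proofend

To prove (b), recall that above the critical coupling $K_c$ one has $\partial_Hp(K,0^\pm)=\pm m(K)$, where $m(K)>0$ and $m(K)\to1$ as $K\to\infty$ \cite{FV}. Apply Theorem~\ref{th_ising} with $v=(v_1+v_2)/2$ and $a=(v_2-v_1)/(2m(K))$, taking $K$ so large that $[v-a,v+a]\subset(v_-,v_+)$. Equation~(\ref{sing}) gives $-\psi'(\beta_0^\pm)=v\mp am(K)$, as required.

To prove (c), take $K=K_c$ and $a$ small. For small $H>0$, the magnetization $\partial_Hp(K_c,H)$ lies between two positive multiples of $H^{1/15}$ \cite{CGN}. Integrating in $H$ and using Eq.~(\ref{sing}) gives (c). This completes the proof of Theorem~\ref{th_main}.

\section{Concluding remarks and open questions}
\label{sec_end}

\subsection{Can topology decide whether there is a transition?}

Call a condition on a potential and an energy $v$ {\em topological} if it is unaffected when, for each $N$, the whole family $\{M_{v'}\}_{v'\in\mathbb R}$ is moved by a diffeomorphism of configuration space. This covers conditions on Euler characteristics, Betti numbers, persistent homology, critical values and indices, on the diffeomorphism types of the $M_{v'}$ and their boundaries, and on the large-$N$ behavior of any of these.

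\begin{corollary}
Consider smooth periodic finite-range potentials with spins in $Q$, in dimension $d\ge2$, and energies $v\in(v_-,v_+)$. A topological condition that is sufficient for a phase transition at $v$ is never satisfied. A topological condition that is necessary for a phase transition at $v$ is always satisfied.
\end{corollary}

\proofstart The condition holds for $V$ if and only if it holds for $V\circ G$. By Theorem~\ref{th_main}(c), $G$ can be chosen so that there is a transition at $v$. By Theorem~\ref{th_main}(a), it can be chosen so that there is none: since $\psi$ is convex and $\psi''(\beta_0)>0$, the energy $v$ is attained only at $\beta_0$.
\proofend

The corollary does not apply to criteria that also use metric information, such as Hessian determinants \cite{KSS} or the uniform bounds on $\nabla V/|\nabla V|^2$ assumed in Ref.~\cite{Gori}. It shows that some information beyond topology is indispensable. It also leaves room for criteria restricted to a narrower class of potentials. The potentials $V\circ G$ in Theorem~\ref{th_main} have many-body terms and a large period, and need not share the symmetries of $V$. Theorem~\ref{th_tilt} shows, however, that for $d\ge3$ topology fails to decide even among analytic, translation-invariant, nearest-neighbor potentials.

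\subsection{Topology and thermodynamic functions}

In Ref.~\cite{CPC} a topological contribution to the entropy was estimated by replacing Betti numbers with Morse numbers. For the lattice $O(n)$ model with $h>4dJ$, Theorem~\ref{th_betti} shows that this replacement is exact. The growth rate of the total Betti number is then the Ising entropy (\ref{growth}). It is therefore a thermodynamic function, but that of a different system. It is the same for all the potentials $V_\lambda$, whether or not they have a transition.

\subsection{The role of the external field}

For $h<4dJ$ we have obtained the Euler characteristic when $n$ is odd, and a lower bound on the total Betti number for all $n$. The individual Betti numbers in this range remain unknown for $d\ge2$, as does the Euler characteristic of the $XY$ model in a weak nonzero field.

Two further questions concern Theorem~\ref{th_main}. Can $G$ always be chosen translation invariant? And for which potentials can one take $B=\infty$ in part (a), as Theorem~\ref{th_tilt} allows for the $XY$ model?

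\appendix

\section{Technical results}
\label{app}

\subsection{Moser's theorem with parameters}

\begin{lemma}[Moser \cite{Moser}]
\label{lem_moser}
Let $Y$ be a closed connected Riemannian manifold with normalized volume $dz$. Let $\pi(z|\eta)$ be a positive probability density, smooth in $z$ and in a finite-dimensional parameter $\eta$. Then there are diffeomorphisms $g_\eta$ of $Y$ that push $dz$ forward to $\pi\,dz$, with $g_\eta(z)$ and $g_\eta^{-1}(z)$ smooth in $(z,\eta)$.
\end{lemma}

\proofstart Let $\phi$ be the solution with zero mean of $\Delta\phi=1-\pi$. It is smooth in $(z,\eta)$ by elliptic regularity. For $0\le s\le1$, put $\pi_s=1-s+s\pi$ and $X_s=\nabla\phi/\pi_s$. Then $\partial_s\pi_s+{\rm div}(\pi_sX_s)=0$. So the flow of $X_s$ from $s=0$ to $s=1$ has the required properties.
\proofend

\subsection{Cluster expansion}

\begin{lemma}
\label{lem_cluster}
Given $d$, $A\ge1$ and $\delta>0$, there is $\varepsilon>0$ with the following property. Attach independent random variables to the sites of a $d$-dimensional discrete torus with $N'$ sites. Let $f_b$ depend only on the variables at $b+\{0,1\}^d$, and holomorphically on a parameter in a disc. Suppose that $|f_b|\le A$ and $\mathbb E|f_b|\le\varepsilon$ on that disc. Then $\mathbb E\prod_b(1+f_b)$ has a holomorphic logarithm of modulus at most $\delta N'$, which is real when the $f_b$ are real.
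\end{lemma}

\proofstart Call two sites adjacent if their $\ell^\infty$ distance is $1$. Expand the product, and split each subset of sites into its connected components $\gamma$. By independence we obtain a polymer partition function with weights $w(\gamma)=\mathbb E\prod_{b\in\gamma}f_b$.

Each $\gamma$ contains at least $3^{-d}|\gamma|$ pairwise nonadjacent sites, whose factors are independent. Hence $|w(\gamma)|\le(A\varepsilon^{3^{-d}})^{|\gamma|}$. At most $C_d^k$ polymers of size $k$ contain a given site. So for small $\varepsilon$,
\begin{equation}
\sum_{\gamma\ni b}|w(\gamma)|e^{|\gamma|}\le\min(\delta,3^{-d})\qquad\text{for every }b .
\end{equation}
This implies the condition of Koteck\'y and Preiss \cite{KP,FV}. Their theorem states that the cluster series for the logarithm then converges absolutely, with modulus at most $\sum_\gamma|w(\gamma)|e^{|\gamma|}\le\delta N'$.
\proofend

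\subsection{Analyticity of the $XY$ model in a field}
\label{app_xy}

We show that $P(K,H)$ is analytic near any point $(K_1,H_1)$ with $K_1,H_1>0$. The strategy is the one used for the Ising model by Lebowitz and Penrose \cite{LP}. Let $P_N$ be the finite-volume pressure, and let $I=[0,2K_1]$. All bounds below are uniform in $N$.

The Lee--Yang theorem for plane rotators \cite{DN,LS} states that the partition function does not vanish for $K\ge0$ and ${\rm Re}\,H>0$. So for $K\in I$, the function $P_N$ is holomorphic in that half-plane. We have ${\rm Re}\,P_N\le dK+|H|$ and $0\le P_N(K,1)\le dK+1$. By the Borel--Carath\'eodory inequality, $P_N$ is bounded on compact subsets of the half-plane, uniformly for $K\in I$.

For real $H$, the partition function equals $I_0(H)^Ne^{dKN}\,\mathbb E\prod_x(1+f_x)$. Here the angles are independent with density proportional to $e^{H\cos\varphi}$, and
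\begin{equation}
f_x=\exp\Big(K\sum_{j=1}^d\big[\cos(\varphi_{x+e_j}-\varphi_x)-1\big]\Big)-1 .
\end{equation}
As $H\to\infty$, $\mathbb E|f_x|\to0$ uniformly on the disc $|K|<3K_1$. By Lemma~\ref{lem_cluster}, there is a real segment $\Gamma$ to the right of $H_1$ such that, for $H\in\Gamma$, $P_N$ is holomorphic and bounded on this disc.

Expand $P_N(\cdot,H)$ in Chebyshev polynomials on $I$, with coefficients $c_m(H)$. These are holomorphic for ${\rm Re}\,H>0$, and bounded on compact sets uniformly in $m$. On $\Gamma$, analyticity in $K$ gives $|c_m|\le C\varrho^{-m}$ for some $\varrho>1$.

Apply the two-constants theorem \cite{Ransford} in a bounded domain slit along $\Gamma$. It gives $|c_m|\le C'\varrho^{-\theta m}$ on a disc around $H_1$, where $\theta>0$ is a lower bound for the harmonic measure of $\Gamma$. So the Chebyshev series extends $P_N$ to a bounded holomorphic function on a fixed complex neighborhood of $(K_1,H_1)$. By Vitali's theorem, $P$ is analytic there.

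\end{document}
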